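\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\la}{\lambda}
\newcommand{\mnorm}[1]{\lVert#1\rVert_{\rm m}}
\newcommand{\lnorm}[1]{\lVert#1\rVert_2}
\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ddiv}{div}

\numberwithin{equation}{section}
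\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\title[Properness of K-moduli by invariant sections]{Invariant sections, optimal degenerations, and the properness of K-moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D20, 14J45}
\keywords{Fano varieties, K-stability, moduli}

\begin{document}

\begin{abstract}
Blum, Halpern-Leistner, Liu and Xu showed that the optimal destabilization conjecture yields a $\Theta$-stratification of the stack of log Fano pairs and the properness of K-moduli spaces. We give short proofs of both statements. Properness is obtained in one step, with no stratification and no iteration: a K-semistable limit is found wherever a certain invariant section of a power of the CM line bundle does not vanish. We also give a short proof of the conjecture itself, first established by Liu, Xu and Zhuang, that avoids higher rank finite generation.
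\end{abstract}

\maketitle

\section{Introduction}

K-semistable log Fano pairs with fixed numerical invariants form a stack of finite type with a separated good moduli space, the K-moduli space \cite{Jia20,BX19,ABHLX20,BLX22,XZ20}. Its properness amounts to a semistable reduction theorem: a family of K-semistable pairs over a punctured curve must acquire a K-semistable limit after base change. Li and Xu \cite{LX14} produce a limit that is log Fano, and the problem is to replace it by a K-semistable one.

The known algebraic proofs improve the limit step by step. Blum, Halpern-Leistner, Liu and Xu \cite{BHLLX21} assume that the stability threshold of a K-unstable pair is computed by a divisor. They single out a unique optimal degeneration of every such pair, organize these degenerations into a $\Theta$-stratification in the sense of \cite{HL14}, and apply the stack-theoretic form of Langton's algorithm in \cite{AHLH23}. Their hypothesis was proved in \cite{LXZ22} through a finite generation theorem for valuations of higher rank. A variant with higher rank stratifications appears in \cite{Oda24}. The most direct earlier proof that we know is due to Blum, Liu, Xu and Zhuang \cite{BLXZ25}. They develop a stability threshold for families over a DVR, use higher rank finite generation to compute it by a divisor, show that the resulting model has a more stable special fiber, and iterate.

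In geometric invariant theory one does not iterate. One rescales an invariant section so that it is regular and does not vanish identically on the special fiber, and takes a point where it is nonzero (compare \cite[Lemma 5.3]{Mum77}). Our main observation is that this works for K-stability, although the parameter space is not proper and the CM line bundle is not assumed to be ample on it. The section is needed only on the closure of the orbit of the given family, where it can be written down.

\subsection{Main results}
For a non-trivial special test configuration $(\cX,\cD)$ of a log Fano pair $(X,D)$, consider the invariant of \cite{BHLLX21},
\[
\bmu(\cX,\cD)=(\mu_1,\mu_2):=\left(\frac{\Fut(\cX,\cD)}{\mnorm{\cX,\cD}},\ \frac{\Fut(\cX,\cD)}{\lnorm{\cX,\cD}}\right),
\]
with values ordered lexicographically. Let $M^{\bmu}(X,D)$ be its infimum if $(X,D)$ is K-unstable, and $\mathbf 0$ otherwise. A special test configuration of a K-unstable pair is \emph{optimal} if it attains the infimum. The hypothesis mentioned above is the following.

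\begin{conj}[Optimal destabilization]\label{c:odc}
The stability threshold $\delta(X,D)$ of a K-unstable log Fano pair is computed by a prime divisor over $X$.
\end{conj}

The next three theorems are Theorem 1.2, Theorem 1.3 and Corollary 1.4 of \cite{BHLLX21}.

\begin{thm}\label{t:HN}
Let $(X,D)$ be a K-unstable log Fano pair.
\begin{enumerate}
\item It has an optimal test configuration if and only if a prime divisor computes $\delta(X,D)$.
\item An optimal test configuration is unique up to isomorphism and scaling.
\end{enumerate}
\end{thm}

\begin{thm}\label{t:theta}
Under Conjecture \ref{c:odc}, the invariant $\bmu$ determines a well-ordered $\Theta$-stratification of the stack $\cM^{\rm Fano}_{n,V,c}$ of log Fano pairs.
\end{thm}

\begin{thm}\label{t:proper}
Under Conjecture \ref{c:odc}, the K-moduli space $M^{\rm Kps}_{n,V,c}$ is proper.
\end{thm}

Our proof of Theorem \ref{t:proper} is independent of Theorems \ref{t:HN} and \ref{t:theta}. It uses neither the $L^2$ norm, nor any uniqueness or extension property of test configurations, nor Langton's algorithm. The conjecture enters only to ensure that a K-unstable pair with $\delta\ge\epsilon$ can be destabilized within the bounded family of pairs with $\delta\geq\epsilon$.

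For Theorem \ref{t:HN}(1) we use the same standard finiteness argument as \cite{BLZ22,BHLLX21}. We deduce Theorem \ref{t:HN}(2) and Theorem \ref{t:theta} from a single fact, the closedness of certain Bia{\l}ynicki-Birula strata, by the classical reasoning of Kempf and Kirwan \cite{Kem78,Kir84}. This removes the families over $\A^2$ and their bigraded algebras, the Galois descent, the separate proofs of constructibility and semicontinuity, and the general criteria for $\Theta$-strata that are used in \cite{BHLLX21}.

No result of \cite{BHLLX21} or \cite{BLXZ25} is assumed. The results on K-stability that we import for these three theorems are stated in \S\ref{s:prelim}, and \cite{BHLLX21} builds on them as well. Finally, we remove the hypothesis without using \cite{LXZ22}.

\begin{thm}[Liu--Xu--Zhuang]\label{t:odc}
Conjecture \ref{c:odc} is true.
\end{thm}

Our proof shows that divisors computing the finite level thresholds $\delta_m$ give a bounded family of degenerations. It does not recover the stronger finite generation theorem of \cite{LXZ22}, or the case $\delta=1$. Neither is needed here.

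After the preliminaries in \S\ref{s:prelim}, we prove properness in \S\ref{s:proper}. Existence of optimal test configurations is treated in \S\ref{s:exist}, and their uniqueness and the $\Theta$-stratification in \S\ref{s:unique}. This completes the proofs of the results of \cite{BHLLX21}. Theorem \ref{t:odc} is proved in \S\ref{s:odc}.

\section{Preliminaries}\label{s:prelim}

\subsection{Conventions}
The ground field $k$ is algebraically closed of characteristic zero, and we use the terminology of \cite{KM98,Xu25}. A \emph{log Fano pair} $(X,D)$ is a projective klt pair with rational boundary and $-K_X-D$ ample. We write $n=\dim X$ and $V=(-K_X-D)^n$. We fix $r>0$ such that $L:=-r(K_X+D)$ is Cartier, and put $N_m:=h^0(X,mL)$. We use the same notation in a family $f$ of log Fano pairs. By Kawamata--Viehweg vanishing, $V_m:=f_*\cO(mL)$ is then locally free and commutes with base change for $m\geq0$.

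A \emph{base change} of a smooth pointed curve $(C,0)$ is a non-constant map from another smooth pointed curve. We freely shrink curves around their marked points. The letter $R$ denotes the local ring of a smooth curve at a closed point, and $\pi$ a uniformizer.

\subsection{Invariants of test configurations}
Let a torus $\T$ with coweight lattice $N$ act faithfully on a log Fano pair $(X,D)$. Consider the weights of $H^0(X,mL)$ divided by $mr$. As $m\to\infty$, their means and covariances converge to a rational vector $b$ and a rational quadratic form $Q$. Their convex hull over all $m$ is a rational polytope $P$. For $v\in N_\R$ set
\[
\Fut(v)=-\langle b,v\rangle,\qquad \mnorm{v}=\max_{u\in P}\,\langle b-u,v\rangle,\qquad \lnorm{v}=\sqrt{Q(v)} .
\]
Both norms are positive on $N\setminus0$, and hence on $N_\R\setminus 0$ by rationality; see \cite{BHJ17,Der16} for these facts. We put $\bmu(v)=(\Fut(v)/\mnorm v,\Fut(v)/\lnorm v)$. These functions are \emph{constant in connected families} with a fiberwise $\T$-action, since the weight spaces of $V_m$ are locally free.

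A \emph{special test configuration} of $(X,D)$ is a $\G_m$-equivariant family of log Fano pairs $(\cX,\cD)\to\A^1$ whose fiber over $1$ is identified with $(X,D)$. Its invariants are those of the $\G_m$-action on $(\cX_0,\cD_0)$. The signs are such that, on the natural compactification over $\PP^1$,
\begin{equation}\label{e:fut}
\Fut(\cX,\cD)=-\frac{(-K_{\overline\cX/\PP^1}-\overline\cD)^{n+1}}{(n+1)V}.
\end{equation}
The pair is K-semistable if this number is always non-negative. A \emph{scaling} of $(\cX,\cD)$ is its pullback by $t\mapsto t^d$, and $(\cX,\cD)$ is \emph{primitive} if it is not a scaling with $d\ge2$.

The following elementary lemma is also used in \cite[\S3]{BHLLX21}.

\begin{lem}\label{l:convex}
\begin{enumerate}
\item On a closed rational polyhedral cone that meets $\{\Fut<0\}$, the function $\bmu$ attains its minimum at a lattice point.
\item If $v,v'$ are not proportional, have negative Futaki invariants and satisfy $\bmu(v')\le\bmu(v)$, then $\bmu(jv+v')<\bmu(v)$ for all $j>0$.
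\end{enumerate}
\end{lem}

\begin{proof}
We may work on the slice $\{\Fut=-1\}$, where $\bmu$ is ordered in the same way as $(\mnorm{\cdot},\lnorm{\cdot})$. In (1), the minimizers of $\mnorm{\cdot}$ form a rational polytope. Its point of least $L^2$ norm is the orthogonal projection of $0$ to the affine span of a face, so it is rational. In (2), let $v''$ be an interior point of the segment $[v,v']$. Convexity gives $\mnorm{v''}\le\mnorm v$. Equality forces $\mnorm{v'}=\mnorm{v}$, so $\lnorm{v'}\le\lnorm v$, and then $\lnorm{v''}<\lnorm v$ by strict convexity of $Q$.
\end{proof}

\subsection{Stability threshold}\label{ss:delta}
An \emph{$m$-basis type divisor} is a divisor $B=\frac1{mrN_m}\sum_i\ddiv(s_i)$, where $(s_i)$ is a basis of $H^0(X,mL)$. Let $\delta_m$ be the minimum of $\lct(X,D;B)$ over all such $B$. For a prime divisor $E$ over $X$, let $A(E)$ be its log discrepancy and $S_m(E)$ the maximum of $\ord_E(B)$. This maximum is attained by every basis compatible with the filtration by $\ord_E$. By \cite{FO18,BJ20} (see \cite{Xu25} for pairs), the limit $S(E)=\lim_m S_m(E)$ exists, and
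\[
\delta_m=\inf_E\frac{A(E)}{S_m(E)},\qquad \delta(X,D):=\inf_E\frac{A(E)}{S(E)}=\lim_{m\to\infty}\delta_m>0 .
\]
Moreover, for each $\eta>0$ and all $m\gg0$ we have $S_m(E)\le(1+\eta)S(E)$ for every $E$. The pair is K-semistable if and only if $\delta(X,D)\ge1$.

For a non-trivial special test configuration, $\ord_{\cX_0}$ restricts on $k(X)$ to a multiple of some $\ord_E$. Such a divisor $E$ is called \emph{special}, and by \cite[\S2.3]{BLZ22},
\begin{equation}\label{e:AS}
\mu_1(\cX,\cD)=A(E)/S(E)-1\ \ge\ \delta(X,D)-1.
\end{equation}

\begin{thm}[{\cite[Theorems 1.1, 1.5 and 1.6]{BLZ22}}]\label{t:BLZ}
Let $(X,D)$ be K-unstable. The infimum of $\mu_1$ over special test configurations is $\delta(X,D)-1$. It is attained if and only if a prime divisor computes $\delta(X,D)$. If $(\cX,\cD)$ attains it, then $\delta(\cX_0,\cD_0)=\delta(X,D)$.
\end{thm}

The next result is needed only in \S\ref{s:unique}.

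\begin{thm}[{\cite[Theorem 5.2]{BLZ22}}]\label{t:extend}
Let $0<\epsilon<1$, and let $(X,D)\to\Spec R$ be a family of log Fano pairs whose geometric fibers have $\delta\ge\epsilon$. A special test configuration of the generic fiber with $\mu_1=\epsilon-1$ extends to a $\G_m$-equivariant family of log Fano pairs over $\A^1_R$ whose restriction over $1$ is $(X,D)$.
\end{thm}

\subsection{Moduli of log Fano pairs}\label{ss:moduli}
Fix $c\in\Q_{>0}$. The stack $\cM=\cM^{\rm Fano}_{n,V,c}$ parametrizes flat projective families $(X,D=c\Delta)\to T$ of log Fano pairs of dimension $n$ and volume $V$, where $\Delta$ is a K-flat relative Mumford divisor \cite{Kol23} and $K_{X/T}+D$ is $\Q$-Cartier. Its K-semistable locus has a separated good moduli space $M^{\rm Kps}_{n,V,c}$ of finite type \cite[Theorem 2.21]{XZ20}.

For $0<\epsilon\le1$, the condition $\delta\ge\epsilon$ is bounded \cite{Jia20,XZ21} and open \cite{BLX22}. By the usual Hilbert scheme construction (see the proof of \cite[Theorem 2.21]{XZ20}), the open substack $\cM^{\delta\ge\epsilon}$ is therefore a finite disjoint union of stacks
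\[
[Z/G],\qquad G={\rm PGL}_{N_1}.
\]
Here $r$ is sufficiently divisible and $Z$ parametrizes pairs embedded in $\PP^{N_1-1}$ by the complete linear system $|L|$. The scheme $Z$ is $G$-invariant and locally closed in $\PP(W)$ for a representation $W$ of $G$. We call $Z$ a \emph{parameter space of level $\epsilon$}, and use the same words for a point of $Z$ and the pair it represents. The stabilizer of a point acts faithfully on the pair.

\begin{thm}[{\cite[Theorem 1]{LX14}}]\label{t:LX}
A family of log Fano pairs over $C\setminus0$ extends, after a base change, to a family of log Fano pairs over $C$.
\end{thm}

The statement in \cite{LX14} has $D=0$. Its proof allows a boundary, and both \cite{BHLLX21} and \cite{BLXZ25} use it in the form above.

\subsection{One-parameter subgroups and $\Theta$-stratifications}\label{ss:theta}
For $\la:\G_m\to G$ and $z\in Z$, write $z_\la:=\lim_{t\to0}\la(t)z\in\PP(W)$. Let $P_\la\subset G$ be the parabolic subgroup of $\la$. Let $Z^+_\la$ be the attracting scheme, whose points are the $z$ with $z_\la\in Z$. It has finitely many connected components, each of which is a $P_\la$-invariant locally closed subscheme of $Z$.

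A non-trivial $\la$ is \emph{admissible} for $z$ if $z_\la\in Z$. It then defines a special test configuration of $z$, whose invariants we denote by $\Fut(z,\la)$ and $\bmu(z,\la)$. They are locally constant on $Z_\la^+$. Every non-trivial special test configuration of $z$ whose central fiber has $\delta\ge\epsilon$ arises in this way, from a $\la$ that is unique up to conjugation by $P_\la$. More precisely, with $\Theta=[\A^1/\G_m]$, one has the standard description \cite[\S1.4]{HL14}
\begin{equation}\label{e:map}
\Map(\Theta,[Z/G])\times_{[Z/G]}Z=\bigsqcup_\la G\times^{P_\la}Z_\la^+ .
\end{equation}
The fiber product is formed by evaluation at $1$, and $\la$ runs over representatives of the conjugacy classes.

Let $I$ be the set of values of $M^{\bmu}$ on geometric points of $\cM$, and let $\cM_{\ge\bfm}$ be the locus where $M^{\bmu}\ge\bfm$. To say that $\bmu$ \emph{determines a $\Theta$-stratification} means that the following hold for every $\bfm\in I$.
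\begin{enumerate}
\item[(a)] $\cM_{\ge\bfm}$ is an open substack.
\item[(b)] If $\bfm\ne\mathbf0$, the primitive test configurations with $\bmu=\bfm$ form a union of connected components of $\Map(\Theta,\cM_{\ge\bfm})$. On this union, evaluation at $1$ is a closed immersion with image $\{M^{\bmu}=\bfm\}$.
\end{enumerate}
For $\bfm=\mathbf 0$ the stratum consists of the trivial test configurations. The stratification is \emph{well-ordered} as soon as every non-empty subset of $I$ has a maximum.

\section{Invariant sections and properness}\label{s:proper}

\subsection{The CM line bundle}
For a family of log Fano pairs, the Knudsen--Mumford expansion \cite{KM76} gives line bundles $M_i$ on the base with
\[
\det V_m\simeq\bigotimes_{i=0}^{n+1}M_i^{\otimes\binom mi}\qquad(m\gg0),
\]
compatibly with base change and isomorphisms of families. The \emph{CM line bundle} is $\Lambda:=M_{n+1}^{-1}$. On a parameter space $Z$ it is $G$-linearized. Over a smooth projective curve it has degree $-L^{n+1}$ by Riemann--Roch.

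Let $(X,D)$ and $(X',D')$ be families over $\Spec R$ whose generic fibers are identified. A generator of $\Lambda_X$ is then a rational section of $\Lambda_{X'}$, and we denote its order of vanishing by $\CM(X'/X)$. For a special test configuration, localized at $0\in\A^1$, formula \eqref{e:fut} says that
\begin{equation}\label{e:CMfut}
\CM\big(\cX/(X\times\A^1)\big)=(n+1)r^{n+1}V\cdot\Fut(\cX,\cD).
\end{equation}

The next lemma is a known case of the principle that semistable fillings minimize the CM degree; see \cite{WX14,Xu21,Hat22,Fre26}. Its proof is a computation with basis type divisors that goes back to \cite{BX19}.

\begin{lem}\label{l:CM}
If the closed fiber $(X_0,D_0)$ is K-semistable, then $\CM(X'/X)\ge0$.
\end{lem}

\begin{proof}
Let $v=\ord_{X_0'}$, and let $a\ge0$ be its log discrepancy with respect to $(X,D+X_0)$. The modules $V_m$ and $V'_m$ are lattices in the same vector space. Choose a basis $(s_i)$ of $V_m$ and integers $w_i$ such that $(\pi^{-w_i}s_i)$ is a basis of $V_m'$. The Knudsen--Mumford expansion gives
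\[
w(m):=\sum_i w_i=-\CM(X'/X)\,\frac{m^{n+1}}{(n+1)!}+O(m^n).
\]
The sub-pairs $(X,D+X_0+\frac1{mr}\ddiv_X s_i)$ and $(X',D'+X'_0+\frac1{mr}\ddiv_{X'}s_i)$ are crepant to each other, since both are defined by the function $\pi$ and the rational pluricanonical form $s_i^{-1}$. Comparing the log discrepancies of $v$ gives $v(\ddiv_Xs_i)=mra+w_i$.

The divisor $B=\frac1{mrN_m}\sum_i\ddiv_Xs_i$ restricts to an $m$-basis type divisor on $X_0$. Put $\delta_m=\delta_m(X_0,D_0)$. By inversion of adjunction \cite{Kaw07}, the pair $(X,D+X_0+\delta_mB)$ is lc. Hence
\[
\frac a{\delta_m}\ \ge\ v(B)=a+\frac{w(m)}{mrN_m}.
\]
Since $\lim\delta_m\ge1$, we obtain $\lim w(m)/m^{n+1}\le0$.
\end{proof}

\subsection{Semistable reduction}

\begin{thm}\label{t:ssr}
Assume Conjecture \ref{c:odc}. A family of K-semistable log Fano pairs over $C\setminus0$ extends, after a base change, to a family of K-semistable log Fano pairs over $C$.
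\end{thm}

\begin{proof}
By Theorem \ref{t:LX}, we may assume that the family extends over $C$ with a log Fano fiber $(X_0,D_0)$. After shrinking $C$, the family is induced by a map $z:C\to Z$ to a parameter space of level $\min\{1,\delta(X_0,D_0)\}$. We may also assume that $z^*\Lambda$ has a nowhere vanishing section $e$, and that $\pi$ is a regular function on $C$ vanishing only at $0$.

Let $\overline G$ be the projective space of $N_1\times N_1$ matrices, with $G$ acting by left multiplication. Let $Y$ be the normalization of the closure of the image of
\[
G\times C\longrightarrow\overline G\times Z\times C,\qquad (g,x)\longmapsto(g,\ g\cdot z(x),\ x),
\]
with projections $p:Y\to Z$ and $q:Y\to C$. Then $Y$ is a normal $G$-variety containing $G\times C$ as a dense open set, and $(p,q):Y\to Z\times C$ is proper. The formula
\[
s(g,x):=g\cdot e(x)
\]
defines a $G$-invariant rational section of $p^*\Lambda$ with no zeros or poles on $G\times C$.

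\smallskip
\emph{Step 1: all poles of $s$ lie in $q^{-1}(0)$.}
Let $F\not\subset q^{-1}(0)$ be a prime divisor in $Y\setminus(G\times C)$. Choose a curve germ $\Spec R\to Y$ transverse to $F$ at a general point. The maps $z\circ q$ and $p$ induce two families $X$ and $X'$ over $\Spec R$. The generic point of the germ lies in $G\times C$, and its $G$-coordinate identifies their generic fibers. By the definition of $s$, we have $\ord_F(s)=\CM(X'/X)$. The closed fiber of $X$ is a fiber of the original family over $C\setminus 0$, so $\ord_F(s)\ge0$ by Lemma \ref{l:CM}.

\smallskip
\emph{Step 2: rescaling.}
The fiber $q^{-1}(0)$ is non-empty, as it contains $G\times0$. Let $a/b$, with $b>0$, be the minimum of $\ord_F(s)/\ord_F(\pi)$ over its irreducible components $F$. Then
\[
\sigma:=\pi^{-a}s^{\otimes b}
\]
is a $G$-invariant section of $p^*\Lambda^{\otimes b}$, and it is regular because $Y$ is normal. It is nonzero at a general point $y$ of a component attaining the minimum.

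\smallskip
\emph{Step 3: $p(y)$ is K-semistable.}
Suppose not. By Conjecture \ref{c:odc} and Theorem \ref{t:BLZ}, some admissible $\la$ has $\Fut(p(y),\la)<0$. Since $Y\to Z\times C$ is proper, $t\mapsto\la(t)y$ extends to a map $\A^1\to Y$. The pullback of $\sigma$ is a regular section over $\A^1$, equal to $\la(t)\cdot\sigma(y)$ for $t\neq0$. Since $\sigma(y)\ne0$, formula \eqref{e:CMfut} shows that its order at $t=0$ is a positive multiple of $\Fut(p(y),\la)$. This is negative, a contradiction.

\smallskip
Now choose a map $(C',0')\to(Y,y)$ from a smooth pointed curve that sends $C'\setminus0'$ into $G\times(C\setminus0)$. Composing with $q$ gives a base change of $(C,0)$. Composing with $p$ gives a family that is K-semistable over $0'$ and is isomorphic over $C'\setminus 0'$ to the pullback of the original one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:proper}]
The space $M^{\rm Kps}_{n,V,c}$ is separated and of finite type. By Chow's lemma, it suffices to extend maps $C\setminus 0\to M^{\rm Kps}_{n,V,c}$ over $0$ after a base change. After a base change such a map lifts to the stack of K-semistable pairs, and Theorem \ref{t:ssr} applies.
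\end{proof}

\section{Existence of minimizers}\label{s:exist}

\begin{lem}\label{l:finite}
For every parameter space $Z$ there is a finite set $\Phi$ of primitive, pairwise non-conjugate one-parameter subgroups with the following property. If $z\in Z$ has an admissible subgroup with negative Futaki invariant, then $\bmu(z,\cdot)$ attains a minimum on the admissible subgroups, and does so at a conjugate of an element of $\Phi$. These minima take finitely many values as $z$ varies.
\end{lem}

\begin{proof}
Fix a maximal torus $\T\subset G$ with coweight lattice $N$. The hyperplanes on which two weights of $W$ agree divide $N_\R$ into finitely many relatively open rational cones $\tau$. Let $\T_\tau$ be the subtorus spanned by $\tau$. Each connected component of the fixed locus $Z^{\T_\tau}$ defines functions $\Fut$ and $\bmu$ on $\overline\tau\setminus0$. Whenever $\Fut$ takes a negative value, choose a primitive minimizer of $\bmu$ by Lemma \ref{l:convex}(1). Let $\Phi$ represent the conjugacy classes of these finitely many minimizers.

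Let $\la$ be admissible for $z$ with $\Fut(z,\la)<0$. After translating $(z,\la)$ by $G$, we may assume that $\la$ lies in one of the cones $\tau$. In a weight basis of $W$, the point $z_\la$ retains those nonzero coordinates of $z$ whose $\la$-weight is least. It follows that $\T_\tau$ fixes $z_\la$, and that $(z_{\la'})_\la=z_\la$ for every nonzero $\la'\in\overline\tau\cap N$. The set $\overline Z\setminus Z$ is closed and invariant, so $z_{\la'}\in Z$. Constancy along the curve $t\mapsto\la(t)z_{\la'}$, $t\in\A^1$, gives $\bmu(z,\la')=\bmu(z_\la,\la')$.

Thus one of the chosen minimizers $\la'$ is admissible for $z$ and satisfies $\bmu(z,\la')\le\bmu(z,\la)$. To conclude, note that $\bmu$ takes finitely many values on the schemes $Z^+_{\la'}$ with $\la'\in\Phi$.
\end{proof}

Connected components of $Z^{\T_\tau}$ stay connected over any algebraically closed extension of $k$. Hence the same set $\Phi$ works for all geometric points of $Z$.

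\begin{proof}[Proof of Theorem \ref{t:HN}(1)]
An optimal test configuration minimizes $\mu_1$, so Theorem \ref{t:BLZ} gives one direction. Conversely, suppose that a divisor computes $\epsilon:=\delta(X,D)$. Represent $(X,D)$ by a point of a parameter space of level $\epsilon$. By Theorem \ref{t:BLZ}, minimizers of $\mu_1$ exist and all of them come from admissible subgroups. The minimum in Lemma \ref{l:finite} is therefore $M^{\bmu}(X,D)$.
\end{proof}

\section{Uniqueness of minimizers and the $\Theta$-stratification}\label{s:unique}

In this section $Z$ is a parameter space of level $\epsilon<1$. We call an admissible subgroup \emph{optimal} for $z$ if its test configuration is optimal.

\subsection{Closed strata}

\begin{lem}\label{l:closed}
A connected component $S$ of $Z^+_\la$ on which $\mu_1=\epsilon-1$ is closed in $Z$.
\end{lem}

\begin{proof}
Consider a curve germ $\Spec R\to Z$ whose generic point lies in $S$. By Theorem \ref{t:extend}, the test configuration that $\la$ defines on the generic fiber extends over $\A^1_R$. Over the closed point it still has $\mu_1=\epsilon-1$, so it minimizes $\mu_1$ there. Its central fiber then has $\delta=\epsilon$ by Theorem \ref{t:BLZ}. Thus the extension is a map $\Theta\times\Spec R\to[Z/G]$. By \eqref{e:map}, it lifts the germ to $G\times^{P_\la}S$. The composite $\Spec R\to G/P_\la$ is generically the identity coset, hence is constant. So the germ lies in $S$.
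\end{proof}

The perturbation in the next lemma is familiar from \cite[Lemma 3.1]{LWX21} and \cite{BHLLX21}.

\begin{lem}\label{l:perturb}
Let $\la$ be optimal for $z$. Suppose that $\la'$ commutes with $\la$, is admissible for $z_\la$, and satisfies $\bmu(z_\la,\la')\le\bmu(z,\la)$. Then $\la'$ is a positive rational multiple of $\la$.
\end{lem}

\begin{proof}
The point $y=(z_\la)_{\la'}\in Z$ is fixed by both subgroups, and $\bmu(y,\la)=\bmu(z,\la)$ by constancy in families. A common weight basis of $W$ shows that $z_{j\la+\la'}=y$ for $j\gg0$. If $\la$ and $\la'$ were not proportional, Lemma \ref{l:convex}(2) would give $\bmu(z,j\la+\la')<\bmu(z,\la)$. The ratio is positive because both have negative Futaki invariant at $y$.
\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{p:kempf}
Let $z\in Z$ have $\delta=\epsilon$, and let $\la$ be optimal for $z$.
\begin{enumerate}
\item Every optimal subgroup for $z$ is $P_\la$-conjugate to a positive rational multiple of $\la$.
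\item $\Stab_G(z)\subset P_\la$.
\item $\la$ is optimal for $z_\la$. In particular, $M^{\bmu}(z_\la)=M^{\bmu}(z)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\la'$ be optimal. The intersection $P_\la\cap P_{\la'}$ contains a maximal torus of $G$. After conjugating each of $\la,\la'$ within its own parabolic, we may assume that both lie in this torus. The component of $Z^+_{\la'}$ containing $z$ is then $\la$-invariant. It is closed by Lemma \ref{l:closed}, so it contains $z_\la$. Hence $\bmu(z_\la,\la')=\bmu(z,\la')=\bmu(z,\la)$, and Lemma \ref{l:perturb} applies.

(2) If $g$ fixes $z$, then $g\la g^{-1}$ is optimal for $z$. By (1), $g$ normalizes $P_\la$, so it lies in $P_\la$. The inclusion holds for group schemes, since these are smooth in characteristic zero.

(3) By Theorem \ref{t:BLZ}, the point $z_\la$ has $\delta=\epsilon$, and $\la$ minimizes $\mu_1$ for it. So Theorem \ref{t:HN}(1) provides an optimal subgroup $\la'$ for $z_\la$. By (2) applied to $z_\la$, we have $\la(\G_m)\subset P_{\la'}$. After conjugating $\la'$ within $P_{\la'}$, we may assume that it commutes with $\la$. Since $\bmu(z_\la,\la')\le\bmu(z_\la,\la)=\bmu(z,\la)$, Lemma \ref{l:perturb} applies again.
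\end{proof}

\begin{proof}[Proof of Theorem \ref{t:HN}(2)]
Take $\epsilon=\delta(X,D)$. Optimal test configurations come from admissible subgroups by Theorem \ref{t:BLZ}, so the statement is Proposition \ref{p:kempf}(1).
\end{proof}

\subsection{The stratification}

\begin{proof}[Proof of Theorem \ref{t:theta}]
Since $M^{\bmu}$ is evaluated on geometric points, Conjecture \ref{c:odc} is understood over algebraically closed extensions of $k$ as well. We check (a) and (b) of \S\ref{ss:theta}. The case $\bfm=\mathbf0$ is the openness of K-semistability. Let $\bfm=(\epsilon-1,m_2)\in I$ be nonzero. Then $\cM_{\ge\bfm}\subset\cM^{\delta\ge\epsilon}$, so we may work in a parameter space $Z$ of level $\epsilon$.

At a K-unstable point of $Z$, the value of $M^{\bmu}$ is the minimum in Lemma \ref{l:finite}, by the conjecture and Theorem \ref{t:BLZ}. In particular, only finitely many elements of $I$ are $\ge\bfm$, which gives the well-ordering.

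Let $S$ be a component of some $Z^+_\la$ on which $\bmu\le\bfm$. Then $\mu_1=\epsilon-1$ on $S$ by \eqref{e:AS}, so $S$ is closed by Lemma \ref{l:closed}. As $G/P_\la$ is projective, $G\cdot S$ is closed too. The locus $\{M^{\bmu}<\bfm\}$ is the union of the finitely many sets $G\cdot S$ with $\la\in\Phi$ and $\bmu|_S<\bfm$. Its complement $U\subset Z$ is therefore open, which proves (a).

For $\la\in\Phi$, let $S_\la$ be the disjoint union of the schemes $S\cap U$, where $S$ runs over the components of $Z^+_\la$ with $\bmu|_S=\bfm$. The subgroup $\la$ is optimal for each $z\in S_\la$, so $z_\la\in U$ by Proposition \ref{p:kempf}(3). Hence $S_\la$ is precisely the open and closed part of $U^+_\la$ on which $\bmu=\bfm$. Also, every primitive optimal subgroup for a point with $M^{\bmu}=\bfm$ is conjugate to an element of $\Phi$, by Proposition \ref{p:kempf}(1). In view of \eqref{e:map} for $U$, statement (b) thus says that
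\[
\psi:\ \bigsqcup_{\la\in\Phi}G\times^{P_\la}S_\la\longrightarrow U
\]
is a closed immersion with image $\{M^{\bmu}=\bfm\}$.

The image is as claimed by Lemma \ref{l:finite}. The map $\psi$ is proper, since each $S\cap U$ is closed in $U$. It is injective on $k$-points by Proposition \ref{p:kempf}(1). It remains to show that it is unramified. The ramification locus is closed and $G$-invariant, so if it is non-empty, it contains a point $[1,z]$ with $z\in S_\la$ fixed by $\la$. Grade tangent spaces by their $\la$-weights, so that ${\rm Lie}(P_\la)=\mathfrak g_{\ge0}$ for $\mathfrak g={\rm Lie}(G)$. The tangent space at $[1,z]$ is $\mathfrak g_{<0}\oplus T_zS_\la$. The differential of $\psi$ embeds the second summand in $(T_zU)_{\ge0}$. It maps the first summand to $(T_zU)_{<0}$, with kernel $\mathfrak g_{<0}\cap{\rm Lie}(\Stab_G(z))$. This kernel is zero by Proposition \ref{p:kempf}(2).
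\end{proof}

\section{Optimal destabilization without higher rank finite generation}\label{s:odc}

The idea of approximating $\delta$ by special divisors, and concluding once their degenerations are bounded, comes from \cite{BLZ22}. In \cite{LXZ22}, boundedness is obtained from a lower bound for the log canonical thresholds of all anticanonical $\Q$-divisors on the degenerations. The point of this section is that finitely many linear systems suffice, and that these are controlled by a divisor computing $\delta_m$.

\subsection{Bounding $\delta$ by finitely many linear systems}
The following lemma uses the usual non-vanishing argument for multiplier ideals; compare \cite[\S9.4]{Laz04}. It is important that $L$ need not be Cartier here.

\begin{lem}\label{l:alpha}
Let $(X,D)$ be an $n$-dimensional log Fano pair such that $L=-r(K_X+D)$ is an integral Weil divisor. Let $\gamma\in\Q_{>0}$ and let $p$ be a positive integer. Assume that
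\begin{enumerate}
\item $h^0(X,pL)>\binom{\lfloor np/\gamma\rfloor+n-1}{n-1}$, and
\item $(X,D+\frac\gamma j\Gamma)$ is lc for all $1\le j\le np+1$ and all $\Gamma\in|jL|$.
\end{enumerate}
Then $\delta(X,D)\ge r\gamma/(\gamma+np+1)$.
\end{lem}

\begin{proof}
First, the rational map defined by $|pL|$ is generically finite. Otherwise its image has dimension at most $n-1$. By (1), some hyperplane section then vanishes to order greater than $np/\gamma$ at the image of a general point $x\in X$. The corresponding member of $|pL|$ has multiplicity greater than $np/\gamma$ at $x$, contrary to (2).

Let $E$ be a prime divisor over $X$ and let $B\sim_\Q L$ be effective. Fix $\Gamma_1\in|pL|$. Choose a log resolution $\rho:Y\to X$ of $(X,D+B)$ that contains $E$ and resolves the above map. The moving part of $|pL|$ gives a big and base point free divisor $H\le\rho^*\Gamma_1$ on $Y$. Write $K_Y+D_Y=\rho^*(K_X+D)$ and put
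\[
M:=\lceil\rho^*(L-B)-D_Y\rceil=K_Y+\lceil\rho^*(L-B-K_X-D)\rceil .
\]
Kawamata--Viehweg vanishing gives $h^0(M+iH)=\chi(M+iH)$ for $i\ge0$. This is a polynomial of degree $n$ in $i$, so it is nonzero for some $0\le i\le n$. Choose a rational function $f$ with $\ddiv(f)+M+iH\ge0$.

Since $\rho_*M\le L$, the divisor $\Gamma:=\ddiv_X(f)+L+i\Gamma_1$ is a member of $|(1+ip)L|$. It satisfies $\rho^*\Gamma\ge\rho^*L-M$, and taking coefficients along $E$ gives $\ord_E(\Gamma)\ge\ord_E(B)-A(E)$. By (2),
\[
\ord_E(B)\le\Big(1+\frac{np+1}\gamma\Big)A(E).
\]
This applies when $B$ is $r$ times a basis type divisor, so the right-hand side also bounds $rS(E)$.
\end{proof}

\subsection{Divisors computing $\delta_m$}
Fix a log Fano pair $(X,D)$ with $\delta:=\delta(X,D)<1$, and let $L=-r(K_X+D)$ be Cartier again. We consider only $m$ so large that $\delta_m<1$.

We use the following criterion of Zhuang \cite[Theorem 4.12]{Xu21}, which is a consequence of the minimal model program. A prime divisor over $X$ is special if it is the only lc place of an lc pair $(X,D+tB)$, where $0<t<1$ and $0\le B\sim_\Q-K_X-D$. The next lemma is the approximation by special divisors of \cite{BLZ22}, in the form we need.

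\begin{lem}\label{l:Em}
There is a special divisor $E_m$ over $X$ with $A(E_m)=\delta_mS_m(E_m)$.
\end{lem}

\begin{proof}
Choose an $m$-basis type divisor $B$ with log canonical threshold $\delta_m$. Every lc place $E$ of $(X,D+\delta_mB)$ satisfies $A(E)=\delta_m\ord_E(B)\le\delta_mS_m(E)\le A(E)$. It remains to find a special one, which we do by the usual tie-breaking.

On a suitable log resolution $\rho$, write $-\rho^*(K_X+D)\sim_\Q H+F$. Here $H$ is a general effective ample $\Q$-divisor, and $F\ge0$ has simple normal crossing support containing the exceptional divisors and the strict transform of $D+B$. After perturbing $F$, we may assume that the ratios $A(E)/\ord_E(F)$ are distinct for the components $E$ of $F$. Put $B'=\rho_*(H+F)$. For small rational $\eta>0$, the threshold $\eta'=\lct(X,D+(1-\eta)\delta_mB;B')$ is $O(\eta)$. It is computed by a single divisor, namely the component of $F$ with least ratio among those that are lc places of $(X,D+\delta_mB)$. Since $(1-\eta)\delta_m+\eta'<1$, this divisor is special.
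\end{proof}

\begin{prop}\label{p:bounded}
There is $\epsilon>0$ such that, for all $m\gg0$, the special test configuration $(\cX,\cD)$ induced by $E_m$ satisfies $\delta(\cX_0,\cD_0)\ge\epsilon$.
\end{prop}

\begin{proof}
Fix a rational number $\gamma$ with $0<\gamma<\frac{\delta}{r(n+1)}$. Since $N_p$ grows like $p^n$, we can fix $p$ with $N_p>\binom{\lfloor np/\gamma\rfloor+n-1}{n-1}$. Neither choice depends on $m$. It suffices to verify the hypotheses of Lemma \ref{l:alpha} for $(\cX_0,\cD_0)$ and $L_0:=-r(K_{\cX_0}+\cD_0)$ when $m\gg0$.

Put $\cL=-r(K_\cX+\cD)$. The sheaf $\cO_\cX(j\cL)$ is Cohen--Macaulay \cite[Corollary 5.25]{KM98}, so it restricts to $\cO_{\cX_0}(jL_0)$. For $j\geq 1$, Kawamata--Viehweg vanishing shows that $H^0(\cX,j\cL)\to H^0(\cX_0,jL_0)$ is surjective and that $h^0(\cX_0,jL_0)=N_j$. This gives hypothesis (1).

For hypothesis (2), let $1\le j\le np+1$ and $\Gamma_0\in|jL_0|$. By lower semicontinuity of log canonical thresholds, we may replace $\Gamma_0$ by its limit under $\G_m$, and so assume that it is invariant. Lifting an eigenvector, we see that $\Gamma_0$ is the restriction to $\cX_0$ of the closure of $\Gamma\times\G_m$, for some $\Gamma\in|jL|$.

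As in \cite[Lemma 3.1]{AZ22}, choose a basis of $H^0(X,mL)$ compatible both with $\ord_{E_m}$ and with the filtration by the subspaces $H^0(X,mL-i\Gamma)$, $i\ge0$. The associated basis type divisor $B$ satisfies
\[
\ord_{E_m}(B)=S_m(E_m)\qquad\text{and}\qquad B\ge c_{m,j}\Gamma,\quad\text{where } c_{m,j}:=\frac1{mrN_m}\sum_{i\ge1}N_{m-ij}.
\]
The number $c_{m,j}$ is independent of $\Gamma$ and tends to $\frac1{jr(n+1)}$ as $m\to\infty$. Hence $\delta_mB\ge\frac\gamma j\Gamma$ once $m$ exceeds a bound that is independent of $\Gamma$ and of $j\le np+1$.

The pair $(X,D+\delta_mB)$ is lc, and $E_m$ is one of its lc places. Adding a general ample $\Q$-divisor gives $B^+\ge\delta_mB$ such that $(X,D+B^+)$ is lc and $K_X+D+B^+\sim_\Q0$. The pair
\[
\big(X\times\A^1,\ (D+B^+)\times\A^1+X\times0\big)
\]
is then lc with $\Q$-linearly trivial log canonical divisor. The log discrepancy of $\cX_0$ with respect to it is $A_{X,D+B^+}(E_m)=0$; see \cite[\S4]{BHJ17}. So this pair is crepant to $(\cX,\cD+\mathcal B^++\cX_0)$, where $\mathcal B^+$ is the closure of $B^+\times\G_m$, and the latter pair is lc. Since $B^+\ge\frac\gamma j\Gamma$, adjunction shows that $(\cX_0,\cD_0+\frac\gamma j\Gamma_0)$ is lc.
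\end{proof}

\begin{proof}[Proof of Theorem \ref{t:odc}]
Take $\epsilon\le\delta$ as in Proposition \ref{p:bounded}, and represent $(X,D)$ by a point $z$ of a parameter space of level $\epsilon$. For $m\gg0$, the test configuration induced by $E_m$ comes from a subgroup $\la_m$ that is admissible for $z$. For any $\eta>0$ and $m\gg0$, formula \eqref{e:AS} and the uniform bound in \S\ref{ss:delta} give
\[
\delta\ \le\ 1+\mu_1(z,\la_m)=\delta_m\frac{S_m(E_m)}{S(E_m)}\ \le\ (1+\eta)\delta_m .
\]
Thus $\mu_1(z,\la_m)\to\delta-1<0$. By Lemma \ref{l:finite}, the function $\mu_1(z,\cdot)$ attains its infimum $\delta-1$ at an admissible subgroup. By \eqref{e:AS}, the corresponding special divisor computes $\delta(X,D)$.
\end{proof}

\end{document}
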